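# Rigorous bounds on the stability region of three-dimensional solitons in a nonlinear lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons of the three-dimensional (3D) Gross–Pitaevskii equation with a transverse harmonic trap and an axial nonlinear lattice of zero mean. Their stability region in the plane of the lattice wavenumber and strength has been known from a Gaussian ansatz and a reduced one-dimensional equation. Here it is bounded from inside and outside in the full 3D equation. We prove that stable solitons exist in an explicit domain, which extends to strengths of order one. We also prove that the whole stability region of nodeless solitons is bounded. In particular, above a critical wavenumber such solitons still exist, but every one of them has an exponentially growing mode. A sufficient condition for a soliton to survive a kick is also derived.

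## 1. Introduction and the model

A periodic modulation of the scattering length creates a nonlinear lattice (NL), which can support matter-wave solitons [1]. For a 1D lattice of zero mean, Sakaguchi and Malomed found stable narrow solitons above a threshold norm, and described weakly unstable broad ones by an averaged quintic equation [2]. Modulations of an attractive background were analyzed in one and two dimensions in Ref. [3].

Salasnich and Malomed proposed to stabilize 3D solitons by combining a zero-mean NL with a transverse trap [4]. Using a variational approximation and the nonpolynomial Schrödinger equation (NPSE), they obtained a roughly triangular stability region, which closes at large wavenumbers. Neither approximation comes with an error bound, and neither can exclude stable solitons of other shapes.

The closest rigorous results that we know concern nonlinearities independent of position. Bellazzini, Boussaïd, Jeanjean and Visciglia constructed stable local energy minimizers of sufficiently small norm [5], and Hong and Jin proved their uniqueness [6]. Recently, Zhong determined the stability at both ends of the branch of positive solutions [7]. These results do not cover a sign-changing lattice, where the norm cannot be taken arbitrarily small, the axial translation symmetry is lost, and the leading averaged nonlinearity is critical.

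In the units of Ref. [4], with $G=|g_1|$ and $r^2=x^2+y^2$, the model is

$$
i\psi_t=H_0\psi-2\pi G\,c\,|\psi|^2\psi,\qquad c=\cos 2kz,\qquad \|\psi\|=1. \tag{1}
$$

Here $H_0=H_\perp-\frac12\partial_z^2$ and $H_\perp=\frac12(-\nabla_\perp^2+r^2)\ge1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. The energy space is $\Sigma=\{\psi\in H^1:r\psi\in L^2\}$, and the energy is $E=K+T+V-W$, with

$$
K=\tfrac12\|\psi_z\|^2,\quad T=\tfrac12\|\nabla_\perp\psi\|^2,\quad V=\tfrac12\|r\psi\|^2,\quad W=\pi G\!\int c|\psi|^4 .
$$

By a *soliton* we mean a nodeless state $e^{-i\mu t}u$ below the linear spectrum:

$$
(H_0-\mu)u=2\pi Gc\,u^3,\qquad 0<u\in\Sigma,\quad \|u\|=1,\quad \mu<1. \tag{2}
$$

By standard elliptic estimates, $u$ is smooth and decays exponentially with its derivatives. No symmetry or number of peaks is assumed.

Small perturbations are governed by $L_-=H_0-\mu-2\pi Gcu^2$ and $L_+=H_0-\mu-6\pi Gcu^2$. Their essential spectra start at $1-\mu>0$, and $L_-\ge0$ has kernel spanned by $u$. In this situation [8], exponentially growing modes are absent if and only if

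$$
B(\eta,\eta):=(\eta,L_+\eta)\ge0\quad\text{for all real }\eta\in\Sigma\text{ with }(\eta,u)=0. \tag{3}
$$

We then call the soliton *stable*. The *stability region* is the set of $(k,G)$ that admit a stable soliton.

Let $N_Q=\|Q\|^2$, where $Q$ is the positive ground state of $-\nabla^2Q+Q=Q^3$ in 3D. Its published value is $N_Q\approx18.9$ [9]. We prove three statements.

**(I)** *Let $0<k\le1$ and*

$$
\frac{\sinh\pi}{2\pi}\,k\Big(1-\frac{k^2}{12}\Big)<G\le\frac{N_Q}{3\sqrt3\,\pi}\approx1.16 . \tag{4}
$$

*Then Eq. (1) has a nonempty set of stable solitons, and this set is orbitally stable under the nonlinear evolution.*

**(II)** *There is an absolute constant $C$ such that every stable soliton, with r.m.s. axial width $\sigma$, obeys*

$$
\frac{\pi k}{8(3+k)}<G\le C(1+k),\qquad \sigma^2>\frac{1}{2\big(1+\sqrt{1+2k^2}\big)}. \tag{5}
$$

**(III)** *There is an absolute constant $k_*$ such that, for $k>k_*$ and any $G$, every soliton is unstable. Hence the stability region is bounded.*

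Section 2 constructs the solitons of (I). Sections 3 and 4 prove (II) and (III). Section 5 treats the nonlinear dynamics and completes (I), and Section 6 concludes. Throughout, $C$ and $O(\cdot)$ are independent of $k$, $G$ and the soliton.

## 2. The variational bounds

### 2.1. The barrier against collapse

We follow the local-minimization scheme of Ref. [5], but constrain only the axial momentum spread $p=\|\psi_z\|$. This keeps the constants explicit.

The sharp Gagliardo–Nirenberg inequality [10] reads $\int|\psi|^4\le 4(3\sqrt3N_Q)^{-1}\|\psi\|\,\|\nabla\psi\|^3$. Apply it after the volume-preserving rescaling of the axes that equalizes the norms of the three derivatives, and use $\|\psi_x\|\|\psi_y\|\le T$. This gives

$$
W\le\gamma G\,\|\psi\|\,p\,T,\qquad \gamma=4\pi/N_Q. \tag{6}
$$

The uncertainty relation is $4TV\ge\|\psi\|^4$. For unit norm and $\gamma Gp<1$, we therefore have

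$$
E\ge K+(1-\gamma Gp)T+V\ge\Phi(p):=\tfrac12p^2+\sqrt{1-\gamma Gp}. \tag{7}
$$

Fix $p_0<1/(\gamma G)$, and let $E_*$ be the infimum of $E$ over $\|\psi\|=1$, $p\le p_0$. Assume that

$$
E_*<\min\{1,\Phi(p_0)\}. \tag{8}
$$

We show that every minimizing sequence $\psi_n$ has a subsequence converging in $\Sigma$, after shifts by lattice periods.

The sequence is bounded by Eq. (7). Since $H_0\ge1$, we have $W\ge1-E$, so its $L^4$ norm stays away from zero. By the nonvanishing lemma of Ref. [5], suitable axial shifts then give a nonzero weak limit $\psi$. The shifts may be rounded to multiples of $\pi/k$.

To exclude splitting, consider any function $\sqrt m\,\phi$ with $\|\phi\|=1$, $0<m<1$ and $\sqrt m\,\|\phi_z\|\le p_0$. Its energy per unit norm is $(K+T+V-mW)[\phi]$. There are two cases.

- If $\|\phi_z\|\le p_0$, this quantity is at least $mE_*+1-m$.
- If $\|\phi_z\|>p_0$, then still $m\|\phi_z\|\le p_0$, and Eq. (6) bounds it below by $\Phi(p_0)$.

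In both cases $E[\sqrt m\,\phi]>mE_*$.

The norm squared, $p^2$ and the energy of $\psi_n$ split additively between $\psi$ and $\psi_n-\psi$, up to $o(1)$; for $W$ this is the Brezis–Lieb lemma [11]. Both pieces have $p\le p_0$ for large $n$, because $\psi_z\ne0$. If $\|\psi\|<1$, adding their energies gives the contradiction $E_*>E_*$. Thus $\psi_n\to\psi$ in $L^2$, hence in $L^4$. Lower semicontinuity then shows that $\psi$ is a minimizer and that the convergence holds in $\Sigma$.

Let $\mathcal M$ be the set of minimizers. By Eqs. (7) and (8), they have $p<p_0$, so they are local minima of $E$ at fixed norm. The modulus $u=|\psi|$ is also a minimizer. It solves Eq. (2) with $\mu=E_*-W<1$, and is positive by the maximum principle. The equality $\|\nabla\psi\|=\|\nabla u\|$ forces a constant phase. Finally, local minimality gives Eq. (3).

### 2.2. The explicit stability domain

To verify Eq. (8), take

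$$
\psi=\frac{e^{-r^2/2\sigma_\perp^2}}{\sigma_\perp\sqrt{2\pi d}}\,\operatorname{sech}\frac zd ,\qquad p=\frac1{\sqrt3\,d}.
$$

Integration and minimization over $\sigma_\perp$ give, when the radicand is positive,

$$
E(d)=\frac1{6d^2}+\left[1-\frac{\pi kG\,(1+k^2d^2)}{3\sinh\pi kd}\right]^{1/2}. \tag{9}
$$

Thus stable solitons exist whenever $E(d)<\min\{1,\Phi(p_0)\}$ for some $d$ and $p_0$ with $1/(\sqrt3d)\le p_0<1/(\gamma G)$.

Choose $p_0=2/\sqrt3$ and $d=1/k$. The upper inequality in (4) says that $\gamma Gp_0\le8/9$, so $\Phi(p_0)\ge\frac23+\frac13=1$. The lower inequality says that $E(1/k)<1$. This proves the existence and linear stability in (I).

Domain (4) is nearly a triangle, with its tip at $k\approx0.65$. At $k=0.5$ it covers $0.90<G\le1.15$, which includes the example $G=1$ of Ref. [4]. Other choices of $d$ and $p_0$ enlarge it. For instance, at $(k,G)=(0.3,1.2)$ one has $E(1.25)<0.95<\Phi(1.08)$.

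## 3. Restrictions imposed by stability

### 3.1. Widths and kinetic energy

Let $u$ be any stable soliton. Put $\langle h\rangle=\int hu^2$, $\zeta=z-\langle z\rangle$ and $\sigma^2=\langle\zeta^2\rangle$. Define the positive quadratic form $q(\eta)=(\eta,(H_0-\mu)\eta)$ and the generator of transverse dilations, $\Lambda u=u+xu_x+yu_y$.

Multiplying Eq. (2) by $u$, $\Lambda u$, $u_x$ and $u_y$ gives

$$
q(u)=2W>K,\qquad T=V+W,\qquad \langle x\rangle=\langle y\rangle=0. \tag{10}
$$

For real $h$, we have $(hu,L_-hu)=\frac12\langle|\nabla h|^2\rangle$. Together with $L_+=3L_--2(H_0-\mu)$, this yields

$$
B(hu,hu)=\tfrac12\langle|\nabla h|^2\rangle-4\pi G\!\int ch^2u^4=\tfrac32\langle|\nabla h|^2\rangle-2q(hu). \tag{11}
$$

Stability therefore implies an inequality in which the lattice does not appear:

$$
q(hu)\le\tfrac34\langle|\nabla h|^2\rangle\qquad\text{if }\langle h\rangle=0. \tag{12}
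$$

*Transverse width.* Differentiating Eq. (2) gives $L_+u_x=-xu$ and $L_+u_y=-yu$. Integration by parts gives

$$
q(xu)+q(yu)\ge\tfrac12\!\int r^2\big(|\nabla_\perp u|^2+r^2u^2\big)-2\mu V\ge2(2-\mu)V,
$$

where the last step uses $\int r^2|\nabla_\perp u+(x,y)u|^2\ge0$. Now sum Eq. (3) for $\eta=u_x+xu$ and $\eta=u_y+yu$, using Eq. (11):

$$
0\le4-4V-2q(xu)-2q(yu)\le4-4(3-\mu)V .
$$

Hence $V<1/2$.

*Axial kinetic energy.* Differentiating Eq. (2) along the transverse dilation gives

$$
L_+\Lambda u=u_{zz}-2r^2u+2\mu u,\qquad B(\Lambda u,\Lambda u)=4V .
$$

Since $\Lambda u\perp u$, the Cauchy–Schwarz inequality for the nonnegative form (3) yields

$$
(\eta,\,u_{zz}-2r^2u)^2\le4V\,B(\eta,\eta)\qquad\text{for }\eta\perp u. \tag{13}
$$

Take $\eta_0=u/2+\zeta u_z$, the tangent to the curve $e^{s/2}u(x,y,\langle z\rangle+e^s\zeta)$ at $s=0$. The left side of Eq. (13) is then $4K^2$. The first derivative of $E$ along the curve vanishes, so $2K=\pi G\int(c-\zeta c')u^4$. The second derivative is

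$$
2B(\eta_0,\eta_0)=4K-\pi G\!\int(c-\zeta c'+\zeta^2c'')u^4=2K+4k^2\pi G\!\int\zeta^2cu^4 .
$$

By Eq. (11) with $h=\zeta$, we have $\pi G\int\zeta^2cu^4\le1/8$. Thus $K^2\le V(K+k^2/4)$, and

$$
K<\tfrac14\big(1+\sqrt{1+2k^2}\big)\le\tfrac12(1+k). \tag{14}
$$

The uncertainty relation $\sigma^2\ge1/(8K)$ now gives the width bound in (5). In particular, for $k\ge2.35$ no soliton with $\sigma\le\pi/(4k)$, the half-thickness of an attractive layer, is stable.

*Second moments.* Let $\langle h\rangle=0$, so that $q(|h|u)=q(hu)$ obeys Eq. (12). Write

$$
\langle|h|\rangle u=|h|u-\big(|h|-\langle|h|\rangle\big)u .
$$

The triangle inequality for $\sqrt q$ and Eq. (12) give

$$
\langle|h|\rangle\le\ell\,\langle|\nabla h|^2\rangle^{1/2},\qquad \ell=\sqrt{3/(2W)}.
$$

Let $\xi$ be any of $x,y,\zeta$, and let $m^2=\langle\xi^2\rangle$. The choice $h=\xi$ gives $\langle|\xi|\rangle\le\ell$. The choice $h=\xi^2-m^2$ gives

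$$
2m\big(m-\langle|\xi|\rangle\big)\le2\langle(m^2-\xi^2)_+\rangle=\langle|h|\rangle\le2m\ell .
$$

Therefore $m\le2\ell$, that is, $\sigma^2\le6/W$ and $V\le6/W$. Combine these with Eq. (10), $V<1/2$ and $\sigma^2\ge1/(8K)$. With $b=1+K$, the result is

$$
K/2<W\le48K,\qquad \sigma^2\le C/K,\qquad V\le C/b,\qquad T\le Cb. \tag{15}
$$

Finally, Eq. (12) with $h=\zeta^2-\sigma^2$ gives $\|\partial_z(hu)\|^2\le6\sigma^2$. Hence

$$
\|\zeta^2u_z\|\le C/\sqrt K. \tag{16}
$$

### 3.2. Bounds on the lattice strength

The sharp Sobolev inequality [12] is $\|\nabla u\|^2\ge3(\pi/2)^{4/3}\|u\|_6^2$. Rescaling the axes as before gives $\|u\|_6^3\le(4/\pi^2)T\sqrt{2K}$. Consequently,

$$
W=-\frac{2\pi G}{k}\int\sin(2kz)\,u^3u_z\le\frac{16G}{\pi k}\,TK .
$$

Since $T/W=1+V/W<1+1/K$, we get $G>\pi k/(16b)$. With Eq. (14), this is the lower bound in (5).

For the upper bound, multiply Eq. (2) by $\sin(2kz)\,u_z+kcu$ and integrate. The terms containing $H_\perp-\mu$ vanish, and the nonlinear terms combine through $\cos^2+\sin^2=1$. This leaves the exact identity

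$$
\pi G\int u^4=\int c\,\big(u_z^2+k^2u^2\big). \tag{17}
$$

An integration by parts bounds its right side by $2K+k\sqrt{2K}$.

By Chebyshev's inequality, at least half of the norm lies in the cylinder $r^2\le8V$, $|\zeta|\le2\sigma$. Therefore $\int u^4\ge(128\pi V\sigma)^{-1}$. Equations (14), (15) and (17) then give

$$
G\le C(\sqrt K+k)/b\le C(1+k)/b. \tag{18}
$$

This completes the proof of (II).

## 4. Instability in short-period lattices

Solitons exist for every $k$ and every $\mu<1$, at a suitable $G$. To see this, minimize $q(u)$ under the constraint $\int cu^4=1$, and call the infimum $q_*>0$. As in Section 2.1, a shifted minimizing sequence splits into a nonzero weak limit and a remainder. Their contributions satisfy $q_1+q_2=q_*$, while the constraint gives $q_1^2+q_2^2\ge q_*^2$. Hence $q_2=0$, and the modulus of the normalized minimizer solves Eq. (2).

To prove (III), suppose that $u$ is a stable soliton with $k\ge1$. We will construct a perturbation that violates Eq. (13) when $k$ is large.

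The idea comes from the averaging in Ref. [2]: the envelope sees a quintic nonlinearity, so its axial dilation costs almost no energy. The difficulty is that $K$ may be arbitrarily small. We must therefore show that the cost is of order $K^2/k^2$, uniformly over all stable solitons.

### 4.1. Rescaling and the amplitude bound

Define

$$
X=\sqrt b\,(x,y),\quad Z=\sqrt K\,\zeta,\quad u=b^{1/2}K^{1/4}U,\quad \epsilon=\frac{\sqrt K}{2k},\quad \beta=\frac{2\pi Gb}{k}.
$$

This change of variables preserves $L^2$ products. Equations (14) and (18) give

$$
b\le2k,\qquad \epsilon^2\le1/(4k),\qquad \beta\le C .
$$

Now $c=\cos\theta$ with $\theta=Z/\epsilon+2k\langle z\rangle$, and Eq. (2) becomes

$$
HU=\Gamma U^3,\qquad H=-\partial_Z^2+A,\qquad A=\frac2K(H_\perp-\mu)\ge0,\qquad \Gamma=\frac\beta\epsilon\,c. \tag{19}
$$

Set $\|Y\|_*^2=(Y,HY)+\|Y\|^2$. Since $A\ge(2/b)(H_\perp-1)\ge-\nabla_X^2-2$, this norm controls the $H^1$ norm in $(X,Z)$, and hence the $L^6$ norm. With $\omega=1+Z^2$, Eqs. (15) and (16) give

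$$
\|U\|=1,\qquad \|U_Z\|^2=2,\qquad \|U\|_*+\|\omega U_Z\|\le C. \tag{20}
$$

We next prove that $\|U\|_\infty\le C$. Following an idea used for stable elliptic solutions [13], we test stability with a power of $u$.

Put $J=\int u^4$ and $h=u^2-J$ in Eq. (12). Using $2q(\eta)\ge\|\nabla\eta\|^2-2\|\eta\|^2$, we find

$$
\|\nabla(u^3-Ju)\|^2\le\tfrac23\|\nabla u^3\|^2+2\|u^3\|^2 .
$$

Since $\|\nabla u\|^2\le Cb$, both $J$ and $\|u^3\|$ are at most $Cb^{3/2}$. The triangle inequality then gives $\|\nabla u^3\|\le Cb^2$.

Thus the isotropically rescaled function $\hat u(\mathbf r)=b^{-3/4}u(\mathbf r/\sqrt b)$ and its cube are bounded in $H^1$. Equation (2) implies

$$
-\nabla^2\hat u\le2\hat u+\partial_z(\chi\hat u^3)-\chi\,\partial_z\hat u^3,\qquad \chi=\beta\sin(2kz/\sqrt b). \tag{21}
$$

The kernel of $(1-\nabla^2)^{-1}$ is positive and lies in $L^2$, and its gradient lies in $L^{6/5}$. Convolution with it gives $\hat u\le C$.

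Equation (21) is now a linear divergence-form inequality for $\hat u$, with bounded coefficients $\chi\hat u^2$. The local bound for such subsolutions [14] estimates $\hat u$ at each point by its $L^2$ norm on the surrounding ball of radius 2. Therefore

$$
\hat u^2\le C\sup_z\int\hat u^2\,dx\,dy\le C\|\hat u\|\|\hat u_z\|\le C\sqrt{K/b}.
$$

This is the claimed bound $\|U\|_\infty\le C$.

### 4.2. Smoothness of the envelope

Let $\delta Y=[Y(Z+2\pi\epsilon)-Y(Z)]/(2\pi\epsilon)$ be the difference quotient over one lattice period, and put $Y_j=\delta^jU$. We show by induction that

$$
N_j:=\|\omega Y_j\|_*\le C_j\qquad(j\ge1). \tag{22}
$$

First, $\|\omega Y_j\|\le C\|\omega\,\partial_ZY_{j-1}\|\le C_j$, by Eq. (20) or by the induction hypothesis. Since $\delta$ commutes with $H$ and $\Gamma$,

$$
(\omega Y_j,H\omega Y_j)=\|\omega'Y_j\|^2+\int\Gamma\,\omega Y_j\;\omega\,\delta^j(U^3).
$$

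Expand $\delta^j(U^3)$ into products of translates of $Y_{j_1},Y_{j_2},Y_{j_3}$, where $j_1+j_2+j_3=j$ and $j_1$ is the largest index. Attach the second weight $\omega$ to $Y_{j_1}$; translations by at most $j$ periods change the weighted norms by bounded factors. Then integrate by parts using $\Gamma=\beta\,\partial_Z\sin\theta$.

- If $j_1<j$, Hölder's inequality with exponents $(2,6,6,6)$ bounds the term by $C_jN_j$.
- If $j_1=j$, the other two factors are translates of $U$. The term is then at most
$$C_j\big(\|U\|_\infty^2\|\omega Y_j\|N_j+\|U\|_\infty\|U_Z\|\,\|\omega Y_j\|_4^2\big)\le C_j\big(N_j+N_j^{3/2}\big).$$

Hence $N_j^2\le C_j(1+N_j^{3/2})$, which proves Eq. (22).

Let $\kappa$ be the Fourier variable dual to $Z$. Fix a smooth even function $0\le\varphi\le1$, equal to 1 on $[-\frac1{40},\frac1{40}]$ and supported in $(-\frac1{20},\frac1{20})$. Let $P$ be the multiplier $\varphi(\epsilon\kappa)$. Define the envelope and its corrector by

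$$
f=PU,\qquad a=\beta Rf^3,\qquad R=(1+\epsilon^2A)^{-1}=2k^2(H_\perp-\mu+2k^2)^{-1}.
$$

The operator $R$ acts only on $X$. Its norm on every $L^\nu$ is at most 2, because $e^{-tH_\perp}$ is an $L^\nu$ contraction.

The derivative $\partial_Z^jf$ is obtained from $Y_j$ by the smooth, compactly supported multiplier $\varphi(t)[2\pi it/(e^{2\pi it}-1)]^j$, where $t=\epsilon\kappa$. This is a convolution with a rapidly decaying kernel of width $\epsilon$. Therefore

$$
\|f\|_\infty+\|f\|_*\le C,\qquad \|\omega\,\partial_Z^jf\|_*\le C_j\quad(j\ge1). \tag{23}
$$

Call a function $Y$ *slow* if it has the following uniform bounds:

- $\partial_Z^jY$ is bounded in $L^\nu$, for each $j\ge0$ and $2\le\nu<\infty$;
- $\omega\,\partial_Z^jY$ is bounded in $L^\nu$, for each $j\ge1$ and $2\le\nu<6$.

The envelope $f$ is slow. This follows from Eq. (23), the Sobolev embedding, and the 1D interpolation inequality $\|\partial_Z^jf\|_{2m/j}\le C_m\|f\|_\infty^{1-j/m}\|\partial_Z^mf\|^{j/m}$, integrated over $X$.

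Products, $Z$-derivatives and $R$ preserve slowness, so $a$ is slow too. For slow $Y$, the first two $s$-derivatives of $Y(e^sZ)$ at $s=0$ are bounded in $L^2\cap L^3$.

### 4.3. Dilation of the envelope

We dilate the envelope while keeping the lattice phase fixed:

$$
f_s=e^{s/2}f(e^sZ),\qquad a_s=e^{3s/2}a(e^sZ)=\beta Rf_s^3,\qquad U_s=f_s+\epsilon c\,a_s .
$$

With primes denoting $\partial_Z$, the definition of $R$ gives

$$
H(\epsilon c\,a_s)=\Gamma f_s^3+2a_s'\sin\theta-\epsilon c\,a_s''. \tag{24}
$$

*The remainder.* The function $\rho=U-U_0$ is uniformly bounded and has spectrum in $|\epsilon\kappa|\ge1/40$. Since $P(\Gamma f^3)=0$, Eqs. (19) and (24) give

$$
H\rho=(1-P)\,\Gamma(U^3-f^3)-2a'\sin\theta+\epsilon c\,a''.
$$

The right side is bounded in $L^2$, because $\|U-f\|\le C\epsilon\|U_Z\|$. On the spectral range of $\rho$ we have $H\ge(40\epsilon)^{-2}$. Hence

$$
\|\rho\|\le C\epsilon^2,\qquad \|\rho\|_*\le C\epsilon,\qquad \|\rho\|_3^2\le\|\rho\|\,\|\rho\|_6\le C\epsilon^3. \tag{25}
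$$

*The action.* Equation (19) says that $U$ is a critical point of $S[Y]=\frac12(Y,HY)-\frac14\int\Gamma Y^4$.

For small $s$, any product of up to four factors $f_s,a_s$ or their derivatives has spectrum in $|\epsilon\kappa|<1$. In integrals with such products, trigonometric polynomials in $\theta$ can be replaced exactly by their means. This gives

$$
S[U_s]=\tfrac12(f,Af)+e^{2s}\Big[\tfrac12\|f'\|^2-\tfrac\beta4\!\int f^3a\Big]+\epsilon^2e^{4s}\Big[\tfrac14\|a'\|^2-\tfrac{3\beta}8\!\int fa^3\Big]. \tag{26}
$$

Next, Eq. (24) gives $HU_s-\Gamma U_s^3=Af_s+F_s$, where

$$
F_s=-f_s''+2a_s'\sin\theta-\epsilon c\,a_s''-\beta\big(3c^2f_s^2a_s+3\epsilon c^3f_sa_s^2+\epsilon^2c^4a_s^3\big).
$$

Up to a term independent of $s$, it follows that

$$
S[U_s+\rho]-S[U_s]=(F_s,\rho)+(Af_s,\rho)-\int\Gamma\big(\tfrac32U_s^2\rho^2+U_s\rho^3\big).
$$

The first two $s$-derivatives of each term are $O(\epsilon^2)$ at $s=0$.

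- For the first term, use slowness and $\|\rho\|\le C\epsilon^2$.
- For the second, the spectral support of $\rho$ gives $|(AY,\rho)|\le40\epsilon\|A^{1/2}Y'\|\,\|A^{1/2}\rho\|$. Apply this to the $s$-derivatives of $f_s$, with Eqs. (23) and (25).
- For the third, slowness and $|\rho|\le C$ give the bound $C\epsilon^{-1}\|\rho\|_3^2$.

Altogether,

$$
S[U_s+\rho]=S_0+S_2e^{2s}+\mathcal R(s),\qquad \mathcal R_s(0),\ \mathcal R_{ss}(0)=O(\epsilon^2).
$$

This curve passes through the critical point $U$, so $2S_2=-\mathcal R_s(0)$. Its tangent $\eta=\partial_sU_s|_{s=0}$ therefore satisfies

$$
(\eta,(H-3\Gamma U^2)\eta)=\mathcal R_{ss}(0)-2\mathcal R_s(0)=O(\epsilon^2). \tag{27}
$$

Also $\|\eta\|_*\le C$, by Eq. (23) and the $s$-derivative of Eq. (24).

### 4.4. Coupling to the transverse dilation

The same averaging rule gives

$$
\begin{aligned}
\|U_s\|^2&=\|f\|^2+\tfrac12\epsilon^2e^{2s}\|a\|^2,\\
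\|U_s'\|^2&=e^{2s}\big(\|f'\|^2+\tfrac12\|a\|^2\big)+\tfrac12\epsilon^2e^{4s}\|a'\|^2,\\
\|rU_s\|^2&=\|rf\|^2+\tfrac12\epsilon^2e^{2s}\|ra\|^2,
\end{aligned}
$$

where $r$ is the original transverse radius. Differentiating and using Eqs. (20) and (25), we obtain

$$
\alpha:=(\eta,U)=O(\epsilon^2),\qquad (\eta',U')=2+O(\epsilon),\qquad (\eta,r^2U)=\tfrac12\epsilon^2\|ra\|^2+(r\eta,r\rho).
$$

To estimate the last expression, note that $r^2\le2H_\perp\le KA+2$. Thus $\|r\eta\|^2\le Cb$ and $\|r\rho\|^2\le CK\epsilon^2$. Moreover, $R$ is a contraction commuting with $H_\perp$, so

$$
\|ra\|^2\le2\beta^2(f^3,H_\perp f^3)\le C\|f\|_\infty^4(T+V)\le Cb .
$$

Since $\epsilon=\sqrt K/(2k)$ and $b\le2k$,

$$
|(\eta,r^2U)|\le CK\big(b/k^2+\sqrt b/k\big)\le CKk^{-1/2}.
$$

Put $\tilde\eta=\eta-\alpha U$, which is orthogonal to $U$, and return to the original variables. There $L_+=\frac K2(H-3\Gamma U^2)$, and $(H-3\Gamma U^2)U=-2HU$. Equation (27) and the preceding estimates give

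$$
B(\tilde\eta,\tilde\eta)\le CK\epsilon^2\le\frac{CK^2}{k^2},\qquad (\tilde\eta,\,u_{zz}-2r^2u)=-2K\big[1+O(k^{-1/2})\big].
$$

Substitute these into Eq. (13), use $V<1/2$, and cancel $K^2$:

$$
1-Ck^{-1/2}\le Ck^{-2}.
$$

This is impossible above an absolute constant $k_*$, which proves (III).

## 5. Real-time dynamics

### 5.1. Orbital stability

Equation (1) is locally well posed in $\Sigma$ and conserves the norm and energy. A solution continues as long as its $\Sigma$-norm is bounded. This is the standard theory for partial confinement [15], whose estimates are unaffected by the smooth periodic factor $c$.

Assume Eq. (8), and follow the argument of Cazenave and Lions [16]. The set $\mathcal M$ is compact modulo lattice shifts. We can therefore choose $p_1<p_0$ that exceeds $p$ on $\mathcal M$ and satisfies $\Phi(p_1)>E_*$.

An initial state close to $\mathcal M$ has norm close to 1 and energy close to $E_*$. By Eq. (6), its evolution cannot reach $p=p_1$. It stays bounded in $\Sigma$ and exists for all time.

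Suppose that initial states approached $\mathcal M$ while their evolutions, at some times $t_n$, stayed a fixed distance from it. After normalization, the states at $t_n$ would form a minimizing sequence, contradicting Section 2.1. Thus solutions starting sufficiently close to $\mathcal M$ remain arbitrarily close to it. This completes the proof of (I).

### 5.2. Kicked solitons

For $u\in\mathcal M$, the kicked state $ue^{ivz}$ has energy $E_*+v^2/2$. Suppose that

$$
v^2<2\big[\min\{1,\Phi(p_0)\}-E_*\big]. \tag{28}
$$

Continuity, first in $v$ and then in $t$, shows that $p<p_0$ at all times. This excludes collapse. Decay into radiation is also excluded, since

$$
\pi G\int|\psi|^4\ge W\ge1-E_*-v^2/2>0\qquad\text{for all }t.
$$

For example, at $k=0.5$ and $G=1.15$, Eq. (9) with $d=1.4$ gives $E_*<0.979$. The soliton therefore survives every kick with $|v|\le0.2$.

## 6. Conclusions

The bounded stability region predicted in Ref. [4] is a property of the full 3D equation. It contains the explicit domain (4), and it lies within the bounds (5) and $k\le k_*$. The exclusions apply to all nodeless solitons, including asymmetric, multi-peaked and arbitrarily broad ones.

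The proof also identifies why the region closes. Rapid modulation does not remove the solitons. It leaves their axial dilation almost neutral, and the coupling of this mode to the transverse dilation makes them unstable.

The exact boundary remains open. The constants $k_*$ and $C$ in (5) have not been evaluated, and domain (4) is smaller than the NPSE estimate, whose lower edge at $k=0.5$ is $G\approx0.75$. Orbital stability has been proved for the set of minimizers, without a claim of uniqueness. Vortex and sign-changing states require a separate analysis.
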